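\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\bC{\mathbb{C}}
\def\bN{\mathbb{N}}
\def\bE{\mathbb{E}}
\def\cA{\mathcal{A}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\bp{\mathbf{p}}
\def\bP{\mathbf{P}}
\def\eps{\varepsilon}
\def\ffi{\varphi}
\def\proj{\mathrm{proj}}
\def\tr{\mathrm{tr}}
\def\uchi{\underline{\chi}}

\begin{document}

\title[Additivity of free entropy of projections]
{An elementary proof of the additivity theorem for free entropy of projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hiai and Ueda showed that pairs of projections of finite free entropy are free exactly
when the microstate free entropy $\chi_\proj$ is additive over them. We give a short proof
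of their theorem in full (Theorem \ref{T-4.1}). Both implications come from one integration
by parts on a product of microstate sets. No change of variable formula, transportation
cost inequality, concentration theorem or asymptotic freeness theorem is invoked.
\end{abstract}

\maketitle

\section*{Introduction}

A basic feature of Voiculescu's microstate free entropy is that, for self-adjoint variables
of finite entropy, additivity is equivalent to freeness \cite{V2,V4}. In \cite[14.2]{V6} he
proposed a version $\chi_\proj$ for projections, whose microstates lie in Grassmannians.
Hiai and Ueda developed this proposal in \cite{HU}. Their main theorem says that
$$
\chi_\proj(p_1,q_1,\dots,p_n,q_n,r_1,\dots,r_{n'})=\sum_{i=1}^n\chi_\proj(p_i,q_i)
$$
when the pairs $\{p_i,q_i\}$ and the single projections $r_j$ form a free family, and that
the converse holds when the right-hand side is finite.

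The converse is the harder half. In \cite{HU} a change of variable formula, obtained from a
Jacobian computation and two approximation steps, reduces it to the case without pairs.
That case is deduced from a free transportation cost inequality. This inequality rests on
the Ricci curvature of Grassmannians, the Bakry--\'Emery criterion, the theorem of Otto and
Villani \cite{OV}, and asymptotic freeness. The later theory of orbital free entropy
\cite{HMU,BD,U} rotates each block of variables by a unitary of its own. This makes the
change of variables avoidable, but freeness is still derived from a transportation cost
inequality and asymptotic freeness. One can trade the former for concentration of measure on
the unitary group, used as in \cite{V-IMRN} or \cite[\S2]{JK}. Each of these routes needs
two substantial inputs: a geometric one, to show that mixed moments concentrate, and a
random matrix one, to identify where. Hadwin, Li and Shen \cite{HLS} treated the second by
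elementary combinatorics. Their error probability $O(N^{-2})$, however, is far from the
$e^{-cN^2}$ needed for the converse.

Here both inputs are dispensed with. In place of the mixed moments we estimate certain
quadratic expressions in them, whose vanishing characterizes freeness. On matrices these
expressions are divergences. One integration by parts therefore bounds each of their even
moments by the preceding one, and this gives Gaussian tails about \emph{zero}. The argument
uses nothing about the measure except its invariance under rotation of a block. Thus it
applies directly to the uniform measure on a product of microstate sets, however small that
product is, and the two halves of the theorem follow from the same estimate.

The ingredients have precedents. The quadratic expressions come from Voiculescu's liberation
derivation, and their relation to freeness is his \cite[\S5]{V6}. They are the analogs of
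the Schwinger--Dyson equations for unitary matrices. Collins, Guionnet and Maurel-Segala
\cite[\S\S2--3]{CGM} obtained those equations from an identity like \eqref{F-3.4} below, and
proved uniqueness by a recursion on the degree, as we do in Lemma \ref{L-3.1}. The result
closest to our Lemma \ref{L-3.2} is a sub-Gaussian bound of Guionnet and Novak \cite{GN} for
the error in these equations in unitary matrix models. Deriving tails from a moment
recursion is familiar from Stein's method \cite{Ch}, and rotating blocks inside a product of
microstate sets goes back to \cite{V2,V-IMRN}. Our contribution is to combine these ideas
into a direct proof of the additivity theorem.

In \S1 we fix the notation. In \S2 we show that, for two projections, the $\limsup$ in the
definition of $\chi_\proj$ can be replaced by $\liminf$. This fact is due to Hiai and Petz
\cite{HP} and is quoted in \cite{HU}; we include a short proof so that the only random
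matrix result we borrow is the classical Jacobi eigenvalue density. It plays no role in the
converse. The integration by parts is carried out in \S3, and the theorem is stated and
proved in \S4.

\section{Definition and notation}

Let $\bp=(p_1,\dots,p_d)$ be a tuple of projections in a tracial $W^*$-probability space
$(\cM,\tau)$. Let $\cA:=\bC\langle e_1,\dots,e_d\rangle$ be the algebra of non-commutative
polynomials in $d$ letters. A \emph{word} $w$ is a product of letters, and $|w|$ is its
length; the empty word is $1$. The \emph{distribution} of $\bp$ is the functional
$\tau_\bp(h):=\tau(h(\bp))$ on $\cA$. In particular, a tuple $\bP$ of $N\times N$ projection
matrices has the distribution $\tau_\bP(h):=\tr_N(h(\bP))$, where $\tr_N$ is the normalized
trace. Every distribution is unital and tracial, and has modulus at most $1$ on words. For
two distributions put
$$
\Delta_m(\sigma,\sigma'):=\max_{|w|\le m}|\sigma(w)-\sigma'(w)|.
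$$

Write $G(N,k)$ for the set of $N\times N$ projections of rank $k$. Choose ranks $k_j(N)$
with $k_j(N)/N\to\tau(p_j)$, and let $\gamma_N$ be the product of the unitarily invariant
probability measures on the sets $G(N,k_j(N))$. We use the same symbol $\gamma_N$ for
subtuples. For $m\in\bN$ and $\eps>0$ the microstate set is
$$
\Gamma(\bp;N,m,\eps):=\Bigl\{\bP\in\prod_{j=1}^dG(N,k_j(N)):
\Delta_m(\tau_\bP,\tau_\bp)<\eps\Bigr\},
$$
and the free entropy of $\bp$ is
$$
\chi_\proj(\bp):=\inf_{m,\eps}\,\limsup_{N\to\infty}\frac1{N^2}
\log\gamma_N\bigl(\Gamma(\bp;N,m,\eps)\bigr)\in[-\infty,0].
$$
By monotonicity the infimum is also the limit as $m\to\infty$ and $\eps\searrow0$. We denote
by $\uchi_\proj(\bp)$ the same quantity with $\liminf$ in place of $\limsup$.

Neither quantity depends on the choice of ranks. We recall the reason from \cite[\S1]{HU}.
Given a second choice $k_j'(N)$, realize the two measures by conjugating nested diagonal
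projections of ranks $k_j(N)$ and $k_j'(N)$ by the same Haar unitary $U_j$, with
$U_1,\dots,U_d$ independent. The resulting tuples satisfy
$\tr_N|P_j-P_j'|=|k_j(N)-k_j'(N)|/N$, so that
$$
\Delta_m(\tau_\bP,\tau_{\bP'})\le m\max_j|k_j(N)-k_j'(N)|/N\longrightarrow0.
$$
Hence, for large $N$, either tuple is an $(m,2\eps)$-microstate whenever the other is an
$(m,\eps)$-microstate.

Both quantities are also unchanged by permuting the $p_j$, and by replacing $p_j$ with
$1-p_j$, since the latter operation changes $\Delta_m$ by a factor of at most $2^m$.
Finally, the microstate set of a single projection $p$ is the whole Grassmannian for large
$N$, whence
\begin{equation}\label{F-1.1}
\uchi_\proj(p)=\chi_\proj(p)=0.
\end{equation}

\section{Regularity for two projections}

We use the following classical formula (see \cite[Theorem 2.2]{Col} or
\cite[Lemma 1.1]{HP}). Let $1\le k\le l$ and $k+l\le N$, and let $P\in G(N,k)$ and
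$Q\in G(N,l)$ be independent and uniformly distributed. Then the unordered eigenvalues
$x=(x_1,\dots,x_k)$ of $PQP$ on $P\bC^N$ have a density on $[0,1]^k$ proportional to
$e^{V_N(x)}$, where
\begin{equation}\label{F-2.1}
V_N(x):=\sum_{i\ne j}\log|x_i-x_j|+(l-k)\sum_i\log x_i+(N-k-l)\sum_i\log(1-x_i).
\end{equation}
The next proposition is contained in \cite[Proposition 3.3]{HP}. The proof below is a
shortened form of the usual large deviation argument \cite{BG,HP}.

\begin{prop}\label{P-2.1}
$\uchi_\proj(p,q)=\chi_\proj(p,q)$ for every pair of projections $(p,q)$.
\end{prop}

\begin{proof}
By \S1 we may assume that $\alpha:=\tau(p)\le\beta:=\tau(q)\le1/2$ and take the ranks
$k=\lfloor\alpha N\rfloor$ and $l=\lfloor\beta N\rfloor$. If $\alpha=0$, both quantities
vanish as in \eqref{F-1.1}, so let $\alpha>0$.

Let $\cP$ be the compact space of probability measures on $[0,1]$ with the weak topology.
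Let $\mu\in\cP$ be the spectral distribution of $pqp$ in $(p\cM p,\tau/\alpha)$, and put
$$
\mu_x:=\frac1k\sum_{i=1}^k\delta_{x_i},\qquad
Z_N(O):=\int_{\{x\in[0,1]^k:\,\mu_x\in O\}}e^{V_N(x)}\,dx\quad
\text{for Borel }O\subset\cP.
$$
By idempotence and traciality, a word containing both letters can be replaced by
$(e_1e_2)^j$ for some $j\ge1$. Its trace is $\frac kN\int t^j\,d\mu_x$ at $(P,Q)$ and
$\alpha\int t^j\,d\mu$ at $(p,q)$. Since $k/N\to\alpha$ and moments determine the topology
of $\cP$, we have
\begin{equation}\label{F-2.2}
\chi_\proj(p,q)=\inf_O\,\limsup_{N\to\infty}\frac1{N^2}\log\frac{Z_N(O)}{Z_N(\cP)},
\end{equation}
and likewise for $\uchi_\proj(p,q)$ with $\liminf$. Here $O$ runs over the open, or
equivalently the closed, neighborhoods of $\mu$.

Define $J:\cP\to[-\infty,0]$ by
\begin{align*}
J(\nu)&:=\alpha^2\iint\log|s-t|\,d\nu(s)\,d\nu(t)
+\alpha(\beta-\alpha)\int\log t\,d\nu(t)\\
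&\qquad+\alpha(1-\alpha-\beta)\int\log(1-t)\,d\nu(t),
\end{align*}
where a term with coefficient zero is omitted. The coefficients are non-negative and their
sum is at most $1$. We claim that, for closed $F$ and open $O$ in $\cP$,
\begin{equation}\label{F-2.3}
\limsup_{N\to\infty}\frac1{N^2}\log Z_N(F)\le\sup_FJ,\qquad
\liminf_{N\to\infty}\frac1{N^2}\log Z_N(O)\ge\sup_OJ.
\end{equation}

For the first inequality, define $J_R$ like $J$ but with $\max\{\log,-R\}$ in place of
$\log$. The functions $J_R$ are continuous and decrease to $J$ as $R\to\infty$. Hence $J$ is
upper semi-continuous, and $\sup_FJ_R\to\sup_FJ$ by compactness. For fixed $R$,
\eqref{F-2.1} gives $N^{-2}V_N(x)\le J_R(\mu_x)+o(1)$ uniformly in $x$, since the missing
diagonal terms account for only $kR/N^2$. The first inequality follows.

For the second, write $\nu\in O$ as the image of Lebesgue measure under a non-decreasing
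function $g:(0,1)\to[0,1]$. Let $\nu_c$ be the image of Lebesgue measure under
$g_c(t):=(1-c)g(t)+ct$, where $c\in(0,1)$ is so small that $\nu_c\in O$. We have
$g_c\ge(1-c)g$, $1-g_c\ge(1-c)(1-g)$ and
$$
|g_c(s)-g_c(t)|=(1-c)|g(s)-g(t)|+c|s-t|.
$$
Thus $J(\nu_c)\ge J(\nu)+\log(1-c)$, and $\nu_c$ has a density bounded by $1/c$. In
particular, the three logarithmic integrals are finite for $\nu_c$. Now let $x_1,\dots,x_k$
be independent with law $\nu_c$. Then $N^{-2}\,\bE V_N\to J(\nu_c)$, and the probability
$\theta_N$ of the event $\{\mu_x\in O\}$ tends to $1$ by the law of large numbers. Jensen's
inequality on this event, together with $V_N\le0$, yields
$$
Z_N(O)\ge c^k\,\bE\bigl[\mathbf{1}_{\{\mu_x\in O\}}e^{V_N}\bigr]
\ge c^k\theta_N\exp\bigl(\theta_N^{-1}\,\bE V_N\bigr).
$$
So the $\liminf$ in \eqref{F-2.3} is at least $J(\nu)+\log(1-c)$. Letting $c\searrow0$
proves the claim.

By \eqref{F-2.3}, $N^{-2}\log Z_N(\cP)$ converges to $\sup_\cP J$, which is finite. Then
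\eqref{F-2.2}, \eqref{F-2.3} and the upper semi-continuity of $J$ give
$\chi_\proj(p,q)\le J(\mu)-\sup_\cP J\le\uchi_\proj(p,q)$. The opposite inequality is
trivial.
\end{proof}

\section{Integration by parts}

Partition the letters $e_1,\dots,e_d$ into \emph{blocks} indexed by $i\in I$, and let
$\cA_i\subset\cA$ be the unital subalgebra generated by the $i$th block. Make
$\cA\otimes\cA$ a bimodule by $a(u\otimes v)b:=au\otimes vb$. Following \cite{V6}, let
$\delta_i:\cA\to\cA\otimes\cA$ be the derivation that sends each letter $e$ of the $i$th
block to $e\otimes1-1\otimes e$ and all other letters to $0$. Then
$\delta_ia=a\otimes1-1\otimes a$ for every $a\in\cA_i$. Hence, if $a_s\in\cA_{i_s}$ for
$1\le s\le L$,
\begin{equation}\label{F-3.1}
\delta_i(a_1\cdots a_L)=\sum_{s:\,i_s=i}
\bigl(a_1\cdots a_s\otimes a_{s+1}\cdots a_L-a_1\cdots a_{s-1}\otimes a_s\cdots a_L\bigr).
\end{equation}
In particular, for a word $w$ we have $\delta_iw=\sum\pm\,u\otimes v$, a sum of at most
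$2|w|$ terms in each of which $u,v$ are words with $uv=w$. For a distribution $\sigma$ we set
\begin{equation}\label{F-3.2}
D_{i,w}(\sigma):=(\sigma\otimes\sigma)(\delta_iw)=\sum\pm\,\sigma(u)\sigma(v).
\end{equation}
For instance, if $e_2$ is in the $i$th block and $e_1$ is not, then $D_{i,e_1e_2}(\sigma)$
is the covariance $\sigma(e_1e_2)-\sigma(e_1)\sigma(e_2)$. The first lemma says that these
numbers detect freeness.

\begin{lemma}\label{L-3.1}
Let $\ffi$ be a distribution under which the algebras $\cA_i$, $i\in I$, are free. Let
$m\in\bN$ and $\eta\ge0$, and let $\sigma$ be a distribution such that
\begin{itemize}
\item[(a)] $|\sigma(w)-\ffi(w)|\le\eta$ for all words $w$ in a single block with $|w|\le m$,
\item[(b)] $|D_{i,w}(\sigma)|\le\eta$ for all $i\in I$ and all words $w$ with
$1\le|w|\le m$.
\end{itemize}
Then $\Delta_m(\sigma,\ffi)\le(5m)^m\eta$.
\end{lemma}

\begin{proof}
The algebra $\cA$ is spanned by $1$ and the products $a_1\cdots a_L$ with
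$a_s\in\cA_{i_s}$, $\ffi(a_s)=0$ and $i_s\ne i_{s+1}$. For such a product, freeness gives
$\ffi(a_1\cdots a_s)=\ffi(a_s\cdots a_L)=0$ for every $s$, so $\ffi\otimes\ffi$ annihilates
\eqref{F-3.1}. Since also $\delta_i1=0$, we get $D_{i,w}(\ffi)=0$ for all $i$ and $w$.

Write $\Delta_L:=\Delta_L(\sigma,\ffi)$, and let $w$ be a word of length $L\le m$ involving
at least two blocks. To estimate $\sigma(w)-\ffi(w)$ we may rotate $w$ cyclically, and so
assume that its last letter lies in a block $i$ that does not contain its first letter. One
term of \eqref{F-3.2} is then $\sigma(w)$, and all the others have $|u|,|v|<L$. Subtracting
the same expansion of $D_{i,w}(\ffi)=0$ and using (b), we obtain
$|\sigma(w)-\ffi(w)|\le\eta+4m\Delta_{L-1}$. Together with (a) this shows that
$\Delta_L\le\eta+4m\Delta_{L-1}$ for $1\le L\le m$. As $\Delta_0=0$, induction gives
$\Delta_L\le(5m)^L\eta$.
\end{proof}

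The second lemma says that invariance alone makes the same numbers small.

\begin{lemma}\label{L-3.2}
Let $\bP$ be a random $d$-tuple of $N\times N$ projections. Assume that its law is unchanged
when the matrices of the $i$th block are simultaneously conjugated by any fixed unitary, the
other matrices being left alone. Then, for every word $w$ of length $L\ge1$ and every
$t\ge0$,
$$
\mathrm{Prob}\bigl(|D_{i,w}(\tau_\bP)|\ge t\bigr)\le2\exp\Bigl(-\frac{N^2t^2}{16L^2}\Bigr).
$$
\end{lemma}

\begin{proof}
Let $f$ be a complex polynomial in the entries of $d$ matrices, and let $H\in M_N(\bC)$.
Replace each matrix $X$ of the $i$th block by $e^{-zH}Xe^{zH}$, and denote by $\partial_Hf$
the derivative of $f$ at $z=0$. This operation obeys the Leibniz rule and is complex linear
in $H$. By invariance,
\begin{equation}\label{F-3.3}
\bE[\partial_Hf]=0
\end{equation}
when $H^*=-H$, and hence for all $H$ by linearity. Here and below, polynomials are evaluated
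at $\bP$ after differentiation.

Put $W:=w(\bP)$ and $D:=D_{i,w}(\tau_\bP)$. Since $\partial_HX=XH-HX$ for $X$ in the $i$th
block, we have $\partial_HW=\sum\pm\,u(\bP)Hv(\bP)$, with the same terms and signs as in
\eqref{F-3.2}. The matrix units $E_{jk}$ satisfy $(AE_{jk}B)_{jk}=A_{jj}B_{kk}$, and
therefore
$$
\sum_{j,k=1}^N\partial_{E_{jk}}W_{jk}=N^2D.
$$
Apply \eqref{F-3.3} to the polynomial $W_{jk}f$ with $H=E_{jk}$, and sum over $j$ and $k$.
The result is the integration by parts formula
\begin{equation}\label{F-3.4}
N^2\,\bE[Df]=-\bE\bigl[(\partial_Hf)|_{H=W}\bigr].
\end{equation}

Note that $\|W\|\le1$. When $\|H\|\le1$, every word $u$ satisfies
$|\partial_H\tr_Nu(\bP)|\le2|u|$. So each of the at most $2L$ terms of $D$ has derivative of
modulus at most $2L$, and $|\partial_HD|\le4L^2$. The conjugate $\overline D$ is the value at
$\bP$ of the polynomial obtained by reversing the words $u$ and $v$, and this polynomial
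obeys the same bound. Taking $f=D^{n-1}\overline D{}^{\,n}$ in \eqref{F-3.4}, we find
$$
\bE|D|^{2n}\le\frac{4L^2(2n-1)}{N^2}\,\bE|D|^{2n-2},\qquad n\ge1.
$$
Hence $\bE|D|^{2n}\le n!\,(8L^2/N^2)^n$, and so
$$
\bE\exp\Bigl(\frac{N^2|D|^2}{16L^2}\Bigr)\le\sum_{n=0}^\infty2^{-n}=2.
$$
Markov's inequality finishes the proof.
\end{proof}

\section{Additivity and freeness}

We can now prove the theorem of Hiai and Ueda \cite[Theorem 4.1]{HU}. Either $n$ or $n'$ may
be zero, and in (1) the entropies may be $-\infty$.

\begin{thm}\label{T-4.1}
For a tuple $\bp=(p_1,q_1,\dots,p_n,q_n,r_1,\dots,r_{n'})$ of projections in $(\cM,\tau)$,
consider the blocks $\{p_1,q_1\},\dots,\{p_n,q_n\},\{r_1\},\dots,\{r_{n'}\}$ and the identity
\begin{equation}\label{F-4.1}
\chi_\proj(\bp)=\chi_\proj(p_1,q_1)+\dots+\chi_\proj(p_n,q_n).
\end{equation}
\begin{itemize}
\item[(1)] Freeness of the blocks implies \eqref{F-4.1}.
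\item[(2)] If every $\chi_\proj(p_i,q_i)$ is finite, then \eqref{F-4.1} implies freeness of
the blocks.
\item[(3)] Projections $r_1,\dots,r_{n'}$ are free exactly when
$\chi_\proj(r_1,\dots,r_{n'})=0$.
\end{itemize}
\end{thm}

\begin{proof}
Denote the blocks by $\bp_j$, $j\in I$, and partition the letters accordingly. By
\eqref{F-1.1} the right-hand side of \eqref{F-4.1} equals $\sum_{j\in I}\chi_\proj(\bp_j)$.
Set
$$
\Omega_N(m,\eps):=\prod_{j\in I}\Gamma(\bp_j;N,m,\eps)\supset\Gamma(\bp;N,m,\eps).
$$
Conjugating one block by a unitary preserves both $\gamma_N$ and $\Omega_N(m,\eps)$. So
Lemma \ref{L-3.2} applies to the normalized restriction of $\gamma_N$ to this set. For every
$i\in I$, every non-empty word $w$ and every $t\ge0$ it gives
\begin{equation}\label{F-4.2}
\gamma_N\bigl(\{\bP\in\Omega_N(m,\eps):|D_{i,w}(\tau_\bP)|\ge t\}\bigr)
\le2e^{-N^2t^2/(16|w|^2)}\,\gamma_N\bigl(\Omega_N(m,\eps)\bigr).
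\end{equation}
This holds trivially if $\Omega_N(m,\eps)$ has measure zero.

When $m\ge|w|$, \eqref{F-3.2} shows that every $\bP\in\Gamma(\bp;N,m,\eps)$ belongs to the
set on the left of \eqref{F-4.2} with $t:=\max\{|D_{i,w}(\tau_\bp)|-4|w|\eps,0\}$. The
measure of $\Omega_N(m,\eps)$ is the product of the measures of its factors. Taking
$\limsup_NN^{-2}\log$ and then letting $m\to\infty$ and $\eps\searrow0$, we therefore obtain
\begin{equation}\label{F-4.3}
\chi_\proj(\bp)\le\sum_{j\in I}\chi_\proj(\bp_j)-\frac{|D_{i,w}(\tau_\bp)|^2}{16|w|^2}.
\end{equation}

\medskip
(1)\enspace By \eqref{F-4.3}, only the inequality $\ge$ in \eqref{F-4.1} remains. Given $m$
and $\eps$, choose $\eta>0$ with $(5m)^m\eta<\eps$. By Lemma \ref{L-3.1} with
$\ffi=\tau_\bp$, any $\bP\in\Omega_N(m,\eta)$ outside $\Gamma(\bp;N,m,\eps)$ satisfies
$|D_{i,w}(\tau_\bP)|>\eta$ for some $i$ and some $w$ with $1\le|w|\le m$. The number of such
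pairs $(i,w)$ does not depend on $N$. Hence \eqref{F-4.2} gives, for all large $N$,
$$
\gamma_N\bigl(\Gamma(\bp;N,m,\eps)\bigr)\ge\frac12\,\gamma_N\bigl(\Omega_N(m,\eta)\bigr)
=\frac12\prod_{j\in I}\gamma_N\bigl(\Gamma(\bp_j;N,m,\eta)\bigr).
$$
It follows that $\chi_\proj(\bp)\ge\uchi_\proj(\bp)\ge\sum_j\uchi_\proj(\bp_j)$. The last sum
equals $\sum_j\chi_\proj(\bp_j)$ by \eqref{F-1.1} and Proposition \ref{P-2.1}.

\medskip
(2)\enspace The sum in \eqref{F-4.3} is finite and equal to $\chi_\proj(\bp)$, so
$D_{i,w}(\tau_\bp)=0$ for all $i$ and $w$. Let $\ffi$ be the joint distribution of free
copies of the blocks $\bp_j$, taken in a tracial free product \cite{VDN}. Lemma \ref{L-3.1}
with $\sigma=\tau_\bp$, $\eta=0$ and arbitrary $m$ shows that $\tau_\bp=\ffi$. Thus the
blocks are free.

\medskip
(3)\enspace This is the case $n=0$ of (1) and (2).
\end{proof}

\begin{remark}\label{R-4.2}{\rm
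The size of the blocks entered only through \eqref{F-1.1} and Proposition \ref{P-2.1}.
Inequality \eqref{F-4.3} holds for finite blocks of any size. For such blocks of finite free
entropy, the equality $\chi_\proj(\bp)=\sum_j\chi_\proj(\bp_j)$ therefore implies freeness.
Conversely, freeness implies this equality whenever $\uchi_\proj(\bp_j)=\chi_\proj(\bp_j)$
for every $j$. In our proof \eqref{F-4.3} takes the place of the transportation cost
inequality of \cite[\S5]{HU}. It controls one word at a time, which is all that the theorem
requires; we do not recover the Wasserstein estimate proved there.
}\end{remark}

\end{document}
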